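\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathscr G}
\newcommand{\cL}{\mathscr L}
\newcommand{\cR}{\mathscr R}
\newcommand{\cK}{\mathscr K}
\newcommand{\cW}{\mathscr W}
\newcommand{\cC}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[$L^p$-regularity for Kolmogorov operators]{$L^p$-regularity for Kolmogorov operators under sharp integral conditions on the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Calder\'on--Zygmund inequality for nonautonomous Kolmogorov operators $\tr(QD^2)+\langle b,\nabla\rangle-D_t$ in $L^p$-spaces with respect to general evolution systems of measures. The coefficients enter the estimate only through the ellipticity constant and the $L^q$-norm of $|Db|+|DQ|^2$. Neither symmetry nor dissipativity is assumed, and the constant does not depend on the dimension. The inequality is true for $q>3/2$ and false for $q\le3/2$. If the measures satisfy a logarithmic Sobolev inequality and $|Db|+|DQ|^2$ is exponentially integrable, we determine the domain of the generator of the evolution semigroup for every $p\in(1,+\infty)$.
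\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov equations of stochastic differential equations lead to parabolic operators
\[
\G u=\tr(Q(t,x)D^2u)+\langle b(t,x),\nabla u\rangle-D_tu,\qquad x\in\R^N,
\]
with unbounded coefficients. Let $G(t,s)$ be the associated evolution operator. The natural $L^p$-spaces for $\G$ are built on an \emph{evolution system of measures}, that is, on probability measures $\mu_t$ such that $\int G(t,s)\varphi\,d\mu_t=\int\varphi\,d\mu_s$ for $s\le t$, see \cite{KLL}. If $d\nu=\mu_t(dx)\,dt$, a realization $G_p$ of $\G$ generates a contraction semigroup on $L^p(\nu)$, the evolution semigroup. The basic regularity question is whether functions in $D(G_p)$ have second space derivatives in $L^p(\nu)$.

For Ornstein--Uhlenbeck operators, where $Q=Q(t)$ and $b$ is linear in $x$, this was shown by Geissert and Lunardi \cite{GL} for $p=2$ and by Geissert, Lorenzi and Schnaubelt \cite{GLS} for all $p\in(1,+\infty)$. The proof in \cite{GLS} conjugates $\G$ with a power of the explicit Gaussian density of $\nu$. For a nonlinear drift there is no formula for $\nu$, this measure is usually not doubling, and $\G$ is neither symmetric nor sectorial. The survey \cite{Lor} records that $D(G_p)$ had been determined only in the Ornstein--Uhlenbeck case.

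In this paper we treat general coefficients. Let $Q\ge\eta_0I$ and set, for the moment, $\kappa=\|Db\|+\eta_0^{-1}\|DQ\|^2$, where $D$ is the derivative in $x$. In Theorem~\ref{main} we prove that
\begin{equation}\label{CZ}
\eta_0\|D^2u\|_{L^p(\nu)}\le C\big(\|\G u\|_{L^p(\nu)}+\|\kappa\|_{L^q(\nu)}\|u\|_{L^r(\nu)}\big),\qquad \frac1p=\frac1q+\frac1r,
\end{equation}
whenever $1<p<+\infty$ and $3/2<q\le+\infty$. There is a weak type estimate for $p=1$. The constant $C$ depends only on $p$ and $q$. In particular it is independent of $N$, of $\nu$, of the time interval, and of all pointwise upper bounds for the coefficients and their derivatives. Local Lipschitz continuity and a mild growth condition are needed, but only qualitatively. Moreover, an arbitrary dissipative linear part may be subtracted from $b$ in the definition of $\kappa$.

The relation between the exponents in \eqref{CZ} is forced by homogeneity in $\nu$. The restriction on $q$ is also sharp: by Theorem~\ref{counter}, \eqref{CZ} fails for every $q\le3/2$, already if $N=1$ and $Q=1$.

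If $\kappa$ has finite moments of all orders, \eqref{CZ} gives maximal regularity with an arbitrarily small loss of integrability. Theorem~\ref{domain} removes the loss and describes $D(G_p)$ if the measures $\mu_t$ satisfy a logarithmic Sobolev inequality and $\kappa$ is exponentially integrable. This covers, for instance, strictly dissipative cubic drifts without gradient structure. The measure $\nu$ need not be finite in \eqref{CZ}. Thus we also obtain estimates for advection--diffusion equations with incompressible Sobolev drifts which are uniform in the diffusivity.

The proof has three ingredients. In Proposition~\ref{gradient} we show that the resolvent maps bounded functions to functions whose gradient is bounded outside a set controlled by $\kappa$. We use an integral Bernstein method, in the spirit of P.-L.~Lions \cite{Lio}. The number $3/2$ appears here because we need the strict convexity of $|\xi|^{2q-2}$. Second, we commute $\nabla$ with the resolvent and apply Littlewood--Paley inequalities, as in the work of Meyer \cite{Mey} and Bakry \cite{Bak} on Riesz transforms. In our case the commutation is not exact, but by Lemma~\ref{commute} the errors are summable over the high frequencies. Third, an obstacle problem reduces everything to bounded data. This substitute for the Calder\'on--Zygmund decomposition was used by Ouyang, Spector and Stockdale \cite{OSS} for the Euclidean Riesz transform, see also \cite{Ouh,BSD}. The version that we need is derived in the Appendix by the method of Brezis and Strauss \cite{BS}.

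We mention some further related work. For autonomous operators with a known invariant measure, domains were computed under pointwise conditions on the coefficients in \cite{MPRS}, and for $p=2$ and gradients of convex functions in \cite{DL}. For growing drifts and Lebesgue measure we refer to \cite{Kry,PRS}. Hessian estimates in $L^2$, weighted by the marginals of a diffusion, are studied in \cite{LZ}. The idea of controlling a transport term only through an integral norm of $Db$ occurs in the regularity theory of the Navier--Stokes equations, see \cite{VY,Y}, where it rests on Lebesgue measure and on covering arguments.

\subsection*{Notations}
All functions are real. The Euclidean (Hilbert--Schmidt) norm of vectors and tensors is $|\cdot|$, and $\|\cdot\|$ is the operator norm of a matrix. The symbols $\nabla$, $D$ and $D^2$ refer to the space variables. We fix $T\in(0,+\infty)$ and put
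\[
S=(0,T)\times\R^N,\qquad S_n=(0,T)\times\{|x|<n\},\qquad \D=C_c^\infty((0,T]\times\R^N).
\]
The space $\cW$ consists of the functions which belong to $W^{1,2}_m(S_n)$ for all finite $m,n$ and vanish at $t=0$. Unless stated otherwise, integrals, the spaces $L^m$ and the norms $\|\cdot\|_m$ refer to the measure $\nu$ on $S$. The exponent conjugate to $m$ is $m'$.

\section{The parabolic operator and its resolvent}\label{sect-2}

For a given $q\in(1,+\infty]$ we consider the following conditions.
\begin{enumerate}
\item[\bf(A1)] $Q=[q_{ij}]$ and $b$ are measurable. They are bounded on each $S_n$, together with their first weak space derivatives. The matrix $Q$ is symmetric, and $Q\ge\eta_0I$ for a constant $\eta_0>0$.
\item[\bf(A2)] $d\nu=\rho\,dt\,dx$, where $\rho>0$ and $1/\rho$ are bounded on each $S_n$, and $\int\G\varphi\le0$ for all $0\le\varphi\in\D$.
\item[\bf(A3)] $\beta:=(1+|x|)^{-1}|b|+(1+|x|)^{-2}\|Q\|$ belongs to $L^q+L^\infty$.
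\item[\bf(A4)] There is a bounded measurable matrix function $B=B(t)$ with $\langle B\xi,\xi\rangle\le0$ for all $\xi$ such that
\[
\kappa:=\|Db-B\|+\frac1{\eta_0}\sup_{|\xi|=1}\Big|\sum_k\xi_kD_kQ\Big|^2\in L^q.
\]
\end{enumerate}
The choice $B=0$ is allowed. No estimate will depend on the size of $\beta$ or $B$. Under (A1), every evolution system of measures on a neighborhood of $[0,T]$ satisfies (A2). Indeed, $\int\G\varphi=-\int\varphi(T,\cdot)\,d\mu_T$, and the density is continuous and strictly positive by \cite{BKR}.

From now until the end of Section~\ref{sect-3} we assume (A1)--(A4) with $q>3/2$, and we fix
\[
\sigma\in(1,4/3]\quad\text{with}\quad 3\sigma/2<q.
\]
Then $\beta,\kappa\in L^{3\sigma/2}+L^\infty$. Constants $c$ depend only on $\sigma$ and on the other exponents in the statement at hand. After a dilation in $x$, which does not change $\kappa$, we may and will assume that $\eta_0=1$. We restore $\eta_0$ only in the theorems.

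We use the maximum principle and the local $W^{1,2}_m$-theory for coefficients which are measurable in $t$, see \cite{DK}. For $\lambda>0$ and $h\in L^\infty$, let $w_n=P_{\lambda,n}h$ solve $\lambda w_n-\G w_n=\lambda h$ in $S_n$, with zero values on the parabolic boundary, and extend it by zero. Then $|w_n|\le\|h\|_\infty$, and $0\le w_n\le w_{n+1}$ if $h\ge0$. So $w_n$ converges to a solution $P_\lambda h\in\cW$ of the same equation on $S$, and the gradients converge locally uniformly.

By approximation, the inequality in (A2) holds for all $0\le\varphi\in\cW$ with bounded support. Let $h\ge0$ and take $\varphi=j(w_n)$, where $j$ is smooth and convex, vanishes near $0$, and satisfies $0\le j'\le1$. We get $\int j'(w_n)w_n\le\int h$. Hence $P_{\lambda,n}$ and $P_\lambda$ are positive contractions on all $L^m$. The operators $\lambda^{-1}P_\lambda$ satisfy the resolvent identity, and
\begin{equation}\label{left}
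P_\lambda(\varphi-\lambda^{-1}\G\varphi)=\varphi\qquad\text{for $\varphi\in\cW$ with bounded support.}
\end{equation}
Therefore $P_\lambda=\lambda(\lambda-G_m)^{-1}$, where $G_m$ generates a positive contraction semigroup on $L^m$, $1\le m<+\infty$. This is the evolution semigroup on $(0,T)$. We also write $\G u$ for $G_mu$, and we set $P=P_1$. The space $\cC=P_\lambda(L^1\cap L^\infty)$ is independent of $\lambda$ and contains $\D$.

We must also let the resolvent act on tensor fields $F:S\to(\R^N)^{\otimes k}$. Let $B_k(t)$ be the sum of the actions of $B(t)^*$ on the $k$ factors, with $B_0=0$. It is dissipative. Let $U'=B_kU$, $U(0)=I$, and set
\[
\cL F=\G F+B_kF,\qquad P_\lambda F=U\,P_\lambda(U^{-1}F),
\]
where on the right the scalar operators act componentwise. Then $(\lambda-\cL)P_\lambda F=\lambda F$ for bounded $F$, and \eqref{left} holds with $\cL$ in place of $\G$. If $F\in\cW$ and $\nabla\cL F$ is bounded on each $S_n$, difference quotients show that $\nabla F\in\cW$ and
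\begin{equation}\label{comm}
\nabla\cL F=\cL\nabla F+\cR F,\qquad |\cR F|\le\kappa^{1/2}|D^2F|+\kappa|\nabla F|.
\end{equation}
Here $(\cR F)_i=\tr(D_iQ\,D^2F)+\sum_j(D_ib_j-B_{ji})D_jF$.

We put $\Gamma(F)=\sum_{i,j} q_{ij}\langle D_iF,D_jF\rangle\ge|\nabla F|^2$. Since $\langle F,\G F\rangle\ge\langle F,\cL F\rangle$, the function $z=(\eps+|F|^2)^{1/2}$ satisfies
\begin{equation}\label{chain}
\G z^\gamma\ge\gamma z^{\gamma-2}\big((\gamma-1)\Gamma(F)+\langle F,\cL F\rangle\big),\qquad
\Gamma(z^\gamma)\le\gamma^2z^{2\gamma-4}|F|^2\Gamma(F)
\end{equation}
for $\eps>0$ and $1<\gamma\le2$. We fix cutoff functions $\chi_n(x)=\chi(x/n)$ with $\1_{\{|x|\le1\}}\le\chi\le\1_{\{|x|\le2\}}$. Then
\[
\Gamma(\chi_n)+|\G\chi_n|\le\beta_n:=c(N)\,\beta\,\1_{\{|x|\ge n\}}.
\]
All terms containing $\beta_n$ will vanish in the limit, so that $c(N)$ plays no role.

Finally, the map $(t,x)\mapsto(\lambda t,\lambda^{1/2}x)$ preserves our hypotheses if $\nu$ is replaced by its image. It transforms
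\begin{equation}\label{scale}
\lambda^{-1}\cL,\ \ \lambda^{-1/2}\nabla,\ \ \lambda^{-1}\kappa,\ \ P_\lambda\qquad\text{into}\qquad\cL,\ \ \nabla,\ \ \kappa,\ \ P.
\end{equation}
Every estimate for $P$ thus yields one for $P_\lambda$. We abbreviate $\phi_\lambda=P_\lambda(I-P_\lambda)$.

\begin{lem}\label{LP}
We have $|P_\lambda F|\le P_\lambda|F|$. Let $2<\ell<+\infty$ and $\lambda_j=2^j\lambda_0$ with $\lambda_0>0$. For tensor fields $g_j$, scalar functions $f$ and finite sums it holds
\[
\Big\|\sum_j\phi_{\lambda_j}g_j\Big\|_\ell\le c\,\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_\ell,\qquad
\Big\|\Big(\sum_jP_{\lambda_j}|\phi_{\lambda_j}f|^2\Big)^{1/2}\Big\|_\ell\le c\,\|f\|_\ell.
\]
\end{lem}

\begin{proof}
We use a dilation of Sz.-Nagy type. Let $U(t,s)=U(t)U(s)^{-1}$ and $\Sigma=(-B_k-B_k^*)^{1/2}$. For $\xi\in E=(\R^N)^{\otimes k}$ put
\[
V(s)\xi=\big(U(T,s)\xi,\ \1_{(s,T)}\Sigma(\cdot)U(\cdot,s)\xi\big)\in E\oplus L^2((0,T);E).
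\]
Differentiating $\langle U(\tau,s)\xi,U(\tau,t)\eta\rangle$ in $\tau$, we see that $V(t)^*V(s)=U(t,s)$ for $s\le t$. In particular $V(s)$ is an isometry. Let $M$ be a polynomial in the scalar resolvents. Its value at time $t$ involves only times $s\le t$, so that its tensor version equals $F\mapsto V^*M(VF)$. This gives the first assertion. By the Marcinkiewicz--Zygmund theorem, the tensor version has no larger norm on $L^\ell$ than $M$.

The functions $\sum_j\pm\lambda_ji\tau(\lambda_j+i\tau)^{-2}$ satisfy Mikhlin's condition on $\R$, uniformly in the signs and in $\lambda_0$. The transference principle for positive contraction semigroups \cite{CW} bounds the norm of $\int_0^\infty k(\tau)e^{\tau G_\ell}d\tau$ by the norm of convolution with $k$ on $L^\ell(\R)$. Hence $\|\sum_j\pm\phi_{\lambda_j}\|\le c$ on $L^\ell$, also for tensors. Khintchine's inequality now yields square function estimates for $\phi_{\lambda_j}$ in $L^\ell$ and for the adjoints in $L^{\ell'}$. The latter is dual to the first inequality. The second one follows from the former and from
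\[
\int g\sum_jP_{\lambda_j}a_j\le\int\Big(\sup_jP_{\lambda_j}^*g\Big)\sum_ja_j\le c\,\|g\|_{(\ell/2)'}\Big\|\sum_ja_j\Big\|_{\ell/2},\qquad g,a_j\ge0,
\]
where we used the maximal ergodic theorem \cite[Section VIII.7]{DS} for the adjoint semigroup.
\end{proof}

The next lemma is a variant of an argument of Stein \cite{St}.

\begin{lem}\label{energy}
{\rm(a)} Let $F\in\cW\cap L^\sigma\cap L^{3\sigma}$ satisfy $|\cL F|\le g+k^{1/2}|\nabla F|$, where $0\le g\in L^\sigma$ and either $k=0$ or $k=\kappa$. Then $\cL F\in L^\sigma$, $F=P(F-\cL F)$, and
\begin{equation}\label{GN}
\|\nabla F\|_\sigma^2\le c\,\|F\|_\sigma\big\|g+k|F|\big\|_\sigma,\qquad
\|\nabla F\|_{3\sigma/2}^2\le c\,\|F\|_{3\sigma}\big\|g+k|F|\big\|_\sigma.
\end{equation}
{\rm(b)} For every tensor field $h\in L^\sigma$ we have
\begin{equation}\label{basic}
\|\nabla Ph\|_\sigma\le c\,\|h\|_\sigma,\qquad 2P|\nabla Ph|^2\le P|h|^2.
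\end{equation}
\end{lem}

\begin{proof}
(a) By H\"older's inequality, $\beta F$ and $\kappa F$ belong to $L^\sigma$. Let $m\in\{\sigma,3\sigma\}$ and $\gamma=1+m/\sigma'\in(1,2]$. Then $|F|^{\gamma-1}\in L^{\sigma'}$, and so $\beta|F|^\gamma\in L^1$. We apply (A2) to $\chi_n^2(z^\gamma-\eps^{\gamma/2})$. Note that $z^\gamma-\eps^{\gamma/2}$ and $z^{\gamma-2}|F|^2$ are at most $|F|^\gamma$. Formula \eqref{chain} and Young's inequality give
\[
\int\chi_n^2z^{\gamma-2}\Gamma(F)\le c\int|F|^{\gamma-1}(g+k|F|)+c\int\beta_n|F|^\gamma.
\]
Let $n\to\infty$ and $\eps\to0$, and recall that $\nabla F=0$ a.e.\ on $\{F=0\}$. For $2/s=1/m+1/\sigma$, H\"older's inequality then yields
\[
\|\Gamma(F)^{1/2}\|_s^2\le\|F\|_m^{2-\gamma}\int_{\{F\neq0\}}|F|^{\gamma-2}\Gamma(F)\le c\,\|F\|_m\big\|g+k|F|\big\|_\sigma.
\]
This proves \eqref{GN}. It also shows that $(\beta+\kappa)^{1/2}\Gamma(F)^{1/2}\in L^\sigma$. Hence $\cL F\in L^\sigma$ and $\cL(\chi_nF)\to\cL F$ in $L^\sigma$. Now \eqref{left} implies $F=P(F-\cL F)$.

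(b) By truncation and Fatou's lemma we may assume that $h$ is bounded. The first estimate follows from (a) for $F=Ph$ and $k=0$. The solution $w_n$ of the Dirichlet problem for $w_n-\cL w_n=h$ in $S_n$ satisfies $(1-\G)|w_n|^2\le|h|^2-2|\nabla w_n|^2$. The maximum principle gives $2P_{1,m}|\nabla w_n|^2\le P|h|^2$ for $m\le n$. We let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\section{Regularity for $3/2<q\le+\infty$}\label{sect-3}

We work with functions which are bounded outside a set of measure one. For $1\le m<+\infty$ define the norm
\[
[F]_m=\sup\Big\{\Big(\int|F|^m\omega\Big)^{1/m}:\ 0\le\omega\le1,\ \int\omega\le1\Big\}
\]
on $L^m+L^\infty$. These norms increase with $m$ and satisfy H\"older's inequality. Clearly $[F]_m\le\min\{\|F\|_m,\|F\|_\infty\}$. If $[F]_m\le a$, weights $\omega$ supported in $\{|F|>a\}$ show that
\begin{equation}\label{split}
\nu(|F|>a)\le1,\qquad\|F\1_{\{|F|>a\}}\|_m\le a.
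\end{equation}
Splitting $F$ at the level $a$, we infer
\begin{equation}\label{bracket}
[PF]_m\le2[F]_m,\qquad\|F\|_{3\sigma}\le c\,(\|F\|_\sigma+[F]_{3\sigma}).
\end{equation}
We begin with the gradient estimate.

\begin{prop}\label{gradient}
Assume that $[\kappa]_{3\sigma/2}\le1$. For every tensor field $h\in L^\sigma$ we have
\[
[\nabla Ph]_{3\sigma}\le c\,\|h\|_\infty,\qquad[\nabla Ph]_\sigma\le c\,[h]_\sigma.
\]
\end{prop}

\begin{proof}
The second inequality follows from the first one, \eqref{split} and \eqref{basic}. So let $\|h\|_\infty\le1$.

\emph{Step 1.} We set $w=P^2h$ and claim that
\begin{equation}\label{bern}
[\nabla w]_{3\sigma}^{3\sigma}\le c\,a,\qquad\text{where }a=2+[\nabla\cL w]_\sigma^\sigma.
\end{equation}
We have $|w|\le1$, $\cL w=w-Ph$ and $Z:=\nabla w\in\cW\cap L^\sigma$. Put $\gamma=3\sigma-2\in(1,2]$, $M=34/(\gamma-1)$, $z=(1+|Z|^2)^{1/2}$ and
\[
\Phi=(M+|w|^2)z^\gamma,\qquad E=z^\gamma(1+\Gamma(w))+z^{\gamma-2}\Gamma(Z)\ge z^{3\sigma}.
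\]
From \eqref{chain} and \eqref{comm} we obtain $\G|w|^2\ge2\Gamma(w)-4$ and
\[
\G z^\gamma\ge\tfrac{\gamma-1}2z^{\gamma-2}\Gamma(Z)-c\,\big(z^{\gamma-1}|\nabla\cL w|+\kappa z^\gamma\big).
\]
The mixed term in $\G\Phi$ has modulus at most
\[
4\gamma z^{\gamma-1}\Gamma(w)^{1/2}\Gamma(Z)^{1/2}\le z^\gamma\Gamma(w)+16z^{\gamma-2}\Gamma(Z).
\]
Hence $\G\Phi\ge E-c\,(1+\kappa)z^{3\sigma-2}-c\,z^{3\sigma-3}|\nabla\cL w|$. By Young's inequality there is $c_1=c_1(\sigma)\ge1$ with
\[
\G\Phi\ge\tfrac12E-c_1H,\qquad H=1+\kappa^{3\sigma/2}+|\nabla\cL w|^\sigma.
\]
Moreover, $\Gamma(\Phi)\le c\,z^\gamma E$.

Since $[H]_1\le a$, \eqref{split} gives $H\le a+H_1$ with $H_1\ge0$ and $\int H_1\le a$. Let $k=(M+1)(4c_1a)^{\gamma/(3\sigma)}$. On the set $A=\{\Phi>k\}$ we have $z^{3\sigma}>4c_1a$, and therefore $\G\Phi\ge\frac14E-c_1H_1$. This set has finite measure because $Z\in L^\sigma$.

Take a smooth convex function $j$ with $j=0$ on $(-\infty,k]$ and $j'=1$ on $[2k,+\infty)$. Then $0\le j(\Phi)\le c\,z^\gamma j'(\Phi)$, and $j(\Phi)\in\cW$. Condition (A2), applied to $\chi_n^4j(\Phi)$, yields
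\[
\frac14\int\chi_n^4j'(\Phi)E\le c_1a+c\int j'(\Phi)\big(\chi_n^2\beta_nz^\gamma+\chi_n^3(\beta_nz^\gamma E)^{1/2}\big).
\]
As $6\sigma/\gamma\ge4$, we have $\chi_n^2\beta_nz^\gamma\le\eps\chi_n^4z^{3\sigma}+c(\eps)\beta_n^{3\sigma/2}$. Absorbing terms, we find
\[
\int\chi_n^4j'(\Phi)E\le c\,a+c\int_A\beta_n^{3\sigma/2}.
\]
The last integral tends to zero. So the integral of $z^{3\sigma}$ over $\{\Phi>2k\}$ is at most $ca$. On the complement, $z^{3\sigma}\le ca$. This proves \eqref{bern}.

\emph{Step 2.} Let
\[
X=\sup_{\lambda\ge1}\lambda^{-1/2}[\nabla P_\lambda^2h]_{3\sigma},\qquad
Y=\sup_{\lambda\ge1}\lambda^{-1/2}\big([\nabla P_\lambda h]_\sigma+[\nabla P_\lambda^2h]_\sigma\big).
\]
By \eqref{scale} and \eqref{basic}, $Y\le c\|h\|_\sigma$ is finite. By \eqref{scale} and \eqref{bern}, $X^3\le c(1+Y)$. The formula $P_\lambda h=\lambda\int_\lambda^\infty\mu^{-2}P_\mu^2h\,d\mu$ implies $[\nabla P_\lambda h]_{3\sigma}\le2\lambda^{1/2}X$ for $\lambda\ge1$. Thus $Y\le3X$, and so $X\le c$. The assertion follows.
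\end{proof}

We can now move two derivatives through the resolvent.

\begin{lem}\label{commute}
There is $\delta_0=\delta_0(\sigma)\in(0,1]$ with the following property. Let $0<\delta\le\delta_0$ and $[\kappa]_{3\sigma/2}\le\delta$. If $h\in L^\sigma$ and $\|h\|_\infty\le1$, then $[D^2P^2h]_\sigma\le c$ and
\begin{equation}\label{error}
[D^2P^{n+2}h-P^n\nabla P\nabla Ph]_\sigma\le c\,\delta^{1/3},\qquad n=2,3.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1.} Here $h$ may be a tensor field of any order. Let $w=P^2h$ and $Z=\nabla w$. Proposition~\ref{gradient} gives $[Z]_{3\sigma}\le c$. So $Z\in\cW\cap L^\sigma\cap L^{3\sigma}$ by \eqref{basic} and \eqref{bracket}. Equation \eqref{comm} reads
\[
Z-\cL Z=g:=\nabla Ph+\cR w.
\]
We can thus apply Lemma~\ref{energy}(a) with $k=\kappa$. It shows that $g\in L^\sigma$, that $Z=Pg$, and that $d:=[\nabla Z]_{3\sigma/2}$ is finite. H\"older's inequality implies
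\[
[\cR w]_\sigma\le\delta^{1/2}d+c\,\delta,\qquad a:=[g]_\sigma\le c+\delta^{1/2}d.
\]
Split $g=g_0+g_1$ by \eqref{split}, with $\|g_0\|_\infty\le a$ and $\|g_1\|_\sigma\le a$. Then $[\nabla Pg_0]_{3\sigma}\le ca$. The field $F=Pg_1=Z-Pg_0\in\cW$ satisfies $\|\cL F\|_\sigma\le2a$ and, by \eqref{bracket}, $\|F\|_{3\sigma}\le c(1+a)$. From \eqref{GN} with $k=0$ we get $\|\nabla F\|_{3\sigma/2}\le c(1+a)$. Altogether, $d\le c(1+\delta^{1/2}d)$. For a small $\delta_0$ we conclude that $d\le c$ and
\begin{equation}\label{Rw}
[\cR P^2h]_\sigma\le c\,\delta^{1/2}.
\end{equation}

\emph{Step 2.} The operator $\cK=\nabla P^2-P\nabla P$ is bounded on $L^\sigma$ by \eqref{basic}. By Step~1 it equals $P\cR P^2$ on $L^\sigma\cap L^\infty$. Let $v\in L^\sigma$ with $[v]_{3\sigma}\le1$, and let $R\ge1$. Then $\|v\1_{\{|v|>R\}}\|_\sigma\le R^{-2}$ by \eqref{split}. Using \eqref{Rw} for the bounded part of $v$, we obtain $[\cK v]_\sigma\le c(\delta^{1/2}R+R^{-2})$. The choice $R=\delta^{-1/6}$ gives
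\begin{equation}\label{Kv}
[\cK v]_\sigma\le c\,\delta^{1/3}[v]_{3\sigma}.
\end{equation}
Set $\cK_n=\nabla P^{n+1}-P^n\nabla P=\sum_{i=0}^{n-1}P^i\cK P^{n-1-i}$. Then
\[
D^2P^{n+2}h-P^n\nabla P\nabla Ph=\cK_n\nabla Ph+\nabla\cK_{n+1}h.
\]
The first term is estimated by \eqref{Kv}, \eqref{bracket} and Proposition~\ref{gradient}. The second one is the sum of the fields $\nabla P(P^i\cR P^2P^{n-i}h)$ for $0\le i\le n$. By Proposition~\ref{gradient} and \eqref{Rw}, their norms $[\,\cdot\,]_\sigma$ are at most $c\,\delta^{1/2}$.
\end{proof}

Both theorems of this section follow from the next inequality, in which no smallness is assumed.

\begin{prop}\label{distr}
Let $2<\ell<+\infty$, $u\in\cC$ and $f=-\G u$. For all $a,\mu>0$ we have
\begin{multline}\label{master}
\nu\big(|D^2u|+\mu^{1/2}|\nabla u|>c\,a\mu\big)\\
\le c\int\min\Big\{\frac{|f|}{a\mu},\Big(\frac{|f|}{a\mu}\Big)^{\ell}\Big\}
+c\int_{\{|u|>a\}}\frac{|u|}a+c\int_{\{\kappa>\mu\}}\Big(\frac\kappa\mu\Big)^{3\sigma/2}.
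\end{multline}
\end{prop}

\begin{proof}
\emph{Step 1.} Assume first that $[\kappa]_{3\sigma/2}\le\delta_0$ and $|u+f|\le1$. Since $u=P(u+f)$, we have $|u|\le1$, $|f|\le2$ and $[\nabla u]_\sigma\le c$. We claim that
\begin{equation}\label{param}
D^2u=F_1+F_2,\qquad[F_1]_\sigma\le c,\qquad\|F_2\|_\ell\le c\,\|f\|_\ell.
\end{equation}
The polynomial $\Theta(y)=60\int_0^y\tau^3(1-\tau)^2d\tau$ satisfies $\Theta(1)=1$. From $\lambda\frac d{d\lambda}P_\lambda=\phi_\lambda$ and $(I-P_\lambda)u=\lambda^{-1}P_\lambda f$ we derive
\[
\Theta(P_\Lambda)u=\Theta(P)u+60\int_1^\Lambda\lambda^{-1}(P_\lambda^4-P_\lambda^5)\phi_\lambda f\,\frac{d\lambda}\lambda,\qquad\Lambda=2^n.
\]
Lemma~\ref{commute} gives $[D^2\Theta(P)u]_\sigma\le c$. After the scaling \eqref{scale}, it also applies with $\delta=\delta_0/\lambda$ and $h=\frac14\phi_\lambda f$. It shows that
\[
\lambda^{-1}D^2(P_\lambda^4-P_\lambda^5)\phi_\lambda f=\phi_\lambda g_\lambda+e_\lambda,\qquad
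g_\lambda=\lambda^{-1}P_\lambda\nabla P_\lambda\nabla P_\lambda\phi_\lambda f,
\]
where $[e_\lambda]_\sigma\le c\lambda^{-1/3}$. This bound is integrable with respect to $d\lambda/\lambda$. Jensen's inequality and two applications of \eqref{basic} yield $|g_\lambda|^2\le\frac14P_\lambda|\phi_\lambda f|^2$. Hence, by Lemma~\ref{LP},
\[
\Big\|\int_1^\Lambda\phi_\lambda g_\lambda\frac{d\lambda}\lambda\Big\|_\ell
\le\int_1^2\Big\|\sum_{j=0}^{n-1}\phi_{2^j\lambda}g_{2^j\lambda}\Big\|_\ell\frac{d\lambda}\lambda\le c\,\|f\|_\ell.
\]
So $D^2\Theta(P_\Lambda)u$ has a decomposition with the bounds in \eqref{param}. These bounds persist under weak limits in $L^\sigma_{\rm loc}$ and in $L^\ell$, respectively. Since $\Theta(P_\Lambda)u\to u$ in $L^\sigma$, \eqref{param} follows. Together with \eqref{split} it gives
\[
\nu(|D^2u|+|\nabla u|>c)\le2+c\,\|f\|_\ell^\ell.
\]

\emph{Step 2.} We drop the assumption on $\kappa$. Let $\mu_0=\delta_0/2$ and
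\[
J=\int_{\{\kappa>\mu_0\}}(\kappa/\mu_0)^{3\sigma/2}.
\]
For each finite $J'>J$, the measure $\nu/J'$ satisfies our hypotheses and leads to the same resolvent. With respect to this measure, $[\kappa]_{3\sigma/2}\le2\mu_0=\delta_0$. Step~1 therefore shows that
\begin{equation}\label{bounded}
\nu(|D^2u|+|\nabla u|>c)\le2J+c\,\|\G u\|_\ell^\ell\qquad\text{if }|u-\G u|\le1.
\end{equation}

\emph{Step 3.} Let $u\in\cC$ be arbitrary. Proposition~\ref{obstacle} provides $\tilde u\in\cC$ such that $|\tilde u-\G\tilde u|\le1$ and the set $A=\{\tilde u\neq u\}$ satisfies
\[
\nu(A)\le2\int_{\{|u+f|>1/2\}}|u+f|\le4\int_{\{|u|>1/4\}}|u|+4\int_{\{|f|>1/4\}}|f|.
\]
The derivatives $D_t$, $\nabla$ and $D^2$ of $u$ and $\tilde u$ agree a.e.\ outside $A$, and $|\G\tilde u|\le2$. Applying \eqref{bounded} to $\tilde u$, we arrive at
\[
\nu(|D^2u|+|\nabla u|>c)\le2J+c\,\nu(A)+c\int_{\{|f|\le2\}}|f|^\ell.
\]
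This proves \eqref{master} for $a=1/4$ and $\mu=\mu_0$. The general case follows if we replace $u$ by $u/(4a)$ and use \eqref{scale} with $\lambda=\mu/\mu_0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Assume that {\rm(A1)--(A4)} hold for some $q\in(3/2,+\infty]$.

{\rm(a)} Let $p\in(1,+\infty)$ and $r\in(1,+\infty]$ satisfy $1/p=1/q+1/r$. Then every $u\in D(G_p)\cap L^r$ has second space derivatives in $L^p$, and
\[
\eta_0\|D^2u\|_p\le C\big(\|\G u\|_p+\|\kappa\|_q\|u\|_r\big)
\]
with a constant $C$ depending only on $p$ and $q$.

{\rm(b)} There is a constant $C$, depending only on $q$, such that
\[
\alpha\,\nu(\eta_0|D^2u|>\alpha)\le C\big(\|\G u\|_1+\|\kappa\|_q\|u\|_{q'}\big),\qquad u\in\cC,\ \alpha>0.
\]
\end{thm}

\begin{proof}
(a) Let $u\in\cC$, and take numbers $K>\|\kappa\|_q$ and $R>\|u\|_r$. For $\tau>0$ we use \eqref{master} with $\ell=p+2$, $a=R\tau^{p/r}$ and $\mu=K\tau^{p/q}$. Note that $a\mu=KR\tau$. We multiply by $\tau^{p-1}$ and integrate over $(0,+\infty)$. Since $1<p<\ell$, $1<r$ and $3\sigma/2<q$, Fubini's theorem gives
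\[
\Big(\frac{\|D^2u\|_p}{KR}\Big)^p\le c\,\Big(\frac{\|\G u\|_p}{KR}\Big)^p+c\int\Big(\frac{|u|}R\Big)^r+c\int\Big(\frac\kappa K\Big)^q.
\]
The last two integrals are at most $1$. If $r$ or $q$ is infinite, the corresponding term already vanishes in \eqref{master}. This proves the estimate on $\cC$.

Now let $u\in D(G_p)\cap L^r$, and let $u_k\in L^1\cap L^\infty$ converge to $u$ in $L^p$ with $|u_k|\le|u|$. Then $P_\lambda u_k\in\cC$ and $\|P_\lambda u_k\|_r\le\|u\|_r$. Moreover, $P_\lambda u_k\to u$ in the graph norm of $G_p$ if first $k\to\infty$ and then $\lambda\to\infty$. Weak compactness in $L^p$ finishes the proof.

(b) We make the same choices with $p=1$ and $r=q'$. The right hand side of \eqref{master} is then at most $c\,\tau^{-1}(\|\G u\|_1/(KR)+2)$.
\end{proof}

\begin{rem}
We list some special cases.

(a) Let $\nu$ have finite moments of all orders, and let $Q$, $b$ and their first space derivatives grow at most polynomially. Then $D^2u\in L^p$ for all $u\in D(G_r)$ and $1<p<r$. No dissipativity is needed.

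(b) If $Q=Q(t)$ and $b=B(t)x$ with a dissipative $B$, then $\kappa=0$. For an arbitrary bounded linear drift one takes $q=+\infty$. So the Hessian estimate of \cite{GLS} holds for measurable coefficients and for every evolution system of measures, uniformly in $N$.

(c) Let the coefficients be independent of $t$, and let $\mu$ be an invariant measure. Take $d\nu=T^{-1}dt\,d\mu$ and $u=\zeta(t/T)v(x)$ with test functions $\zeta$ and $v$. Letting $T\to\infty$, one obtains the elliptic version of \eqref{CZ} in $L^p(\mu)$.

(d) Let $\nu$ be the Lebesgue measure, $Q=\eta I$ and $\operatorname{div}b=0$. Assume only (A3) and $Db\in L^q$. Mollifying $b$, we get
\[
\eta\|D^2u\|_p\le C\big(\|D_tu-\eta\Delta u-\langle b,\nabla u\rangle\|_p+\|Db\|_q\|u\|_r\big),\qquad u\in\D,
\]
uniformly in $\eta>0$. The admissible range contains the exponent $q=2$ of Leray solutions of the Navier--Stokes equations.
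\end{rem}

Our second result gives maximal regularity without loss of integrability.

\begin{thm}\label{domain}
Assume {\rm(A1)} and {\rm(A2)}, where the $\mu_t=\rho(t,\cdot)\,dx$ are probability measures, and let $|b|+\|Q\|\in L^m$ for all $m<+\infty$. Define $\kappa$ as in {\rm(A4)}. Suppose that there is $K\ge1$ such that $\int e^{\kappa/K}d\nu\le K$ and
\begin{equation}\label{LSI}
\int_{\R^N}v^2\log\frac{v^2}{\|v\|^2_{L^2(\mu_t)}}\,d\mu_t\le K\int_{\R^N}\big(\langle Q\nabla v,\nabla v\rangle+v^2\big)\,d\mu_t
\end{equation}
for a.e.\ $t$ and all $v\in C_c^\infty(\R^N)$. Then, for every $p\in(1,+\infty)$,
\[
D(G_p)=\Big\{u\in\bigcap_nW^{1,2}_p(S_n):\ u(0,\cdot)=0,\ \ u,\,\nabla u,\,D^2u,\,\G u\in L^p\Big\}.
\]
On this space, $\eta_0\|D^2u\|_p+\eta_0^{1/2}\|\nabla u\|_p\le C(\|\G u\|_p+\|u\|_p)$ with $C=C(p,K)$.
\end{thm}

\begin{proof}
Conditions (A3) and (A4) hold with $q=3$, and we take $\sigma=4/3$. In this proof constants may also depend on $K$. Observe that $\nu(S)=T\le K$. Let $u=Ph$, where $h$ is bounded and $\|h\|_p=1$.

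\emph{Step 1.} We show that
\begin{equation}\label{orlicz}
\int|u|^p\log^p(e+|u|)\le c.
\end{equation}
By Fatou's lemma it suffices to bound the corresponding finite integral $X$ for $w=P_{1,n}h$. The convex function
\[
j(y)=\int_0^{|y|}(\tau\log(e+\tau))^{p-1}d\tau
\]
is comparable to $|y|^p\log^{p-1}(e+|y|)$ and satisfies $(j')^2\le c\,jj''$. Choose smooth convex functions $j_k$ which vanish near $0$ and satisfy $j_k''\uparrow j''$ on $\R\setminus\{0\}$. We apply (A2) to $\zeta(t)j_k(w)$, where $0\le\zeta\le1$ is smooth and nonincreasing. In the limit we obtain
\[
\int_{\{w\neq0\}}\big(\zeta j''(w)\Gamma(w)-\zeta'j(w)\big)\le\int|j'(w)|\,|w-h|\le2X^{1/p'}.
\]
So $v=j(w)^{1/2}$ satisfies $\int\Gamma(v)+\operatorname{ess\,sup}_t\|v(t,\cdot)\|^2_{L^2(\mu_t)}\le c\,X^{1/p'}$. By density, \eqref{LSI} applies to $v(t,\cdot)$ for a.e.\ $t$. Integrating in $t$, we get
\[
X\le c+c\int v^2\log^+v^2\le c\,\big(1+X^{1/p'}\log(e+X)\big).
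\]
Hence $X\le c$.

\emph{Step 2.} For $\alpha\ge e$ we use \eqref{master} with $\ell=p+2$, $\mu=(2p+2)K\log\alpha$ and $a=\alpha/\mu$. We multiply by $\alpha^{p-1}$ and integrate over $(e,+\infty)$. The first term contributes at most $c\|\G u\|_p^p\le c$. The inequality $|u|>a$ forces $\alpha\le c|u|\log(e+|u|)$, so that the second term is controlled by \eqref{orlicz}. The third term in \eqref{master} is at most $c\,e^{-\mu/(2K)}=c\,\alpha^{-p-1}$. Since $\nu(S)\le K$, we conclude that $\|D^2u\|_p+\|\nabla u\|_p\le c$. Bounded functions $h$ are dense in $L^p$. This proves the estimate on $D(G_p)$ and one inclusion.

Conversely, let $u$ belong to the set on the right. Then $\chi_nu\in D(G_1)$, and $\G(\chi_nu)\to\G u$ in $L^1$ by H\"older's inequality. Thus $u\in D(G_1)$, and $u=P(u-\G u)\in D(G_p)$.
\end{proof}

\begin{rem}
For the operators studied in \cite{ALL}, $Q=Q(t)$ is bounded and $b$ is strictly dissipative. It is shown there that the tight evolution system satisfies a logarithmic Sobolev inequality with a constant independent of $t$. By Herbst's argument, $e^{\eps|x|^2}\in L^1$ for some $\eps>0$. So Theorem~\ref{domain} applies to all these operators if $\|Db\|\le c\,(1+|x|^2)$.
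\end{rem}

\section{Failure of the estimate for $q\le3/2$}\label{sect-4}

For $q\le3/2$ a drift can tear the measure into two pieces while $\|Db\|_q$ stays small. A function which is almost constant on each piece then produces a large Hessian at later times.

\begin{thm}\label{counter}
Let $1<q\le3/2$, $1<p<+\infty$, $1\le r\le+\infty$ and $C>0$. Let $N=1$, $Q=1$ and $B=0$. Then there are $T>0$, a bounded drift $b$ with bounded $D_xb$, an evolution system of measures satisfying {\rm(A2)}, and a function $u\in\D$ such that
\[
\|D_x^2u\|_p>C\big(\|\G u\|_p+\|D_xb\|_q\|u\|_r\big).
\]
\end{thm}

\begin{proof}
We shift the time interval to $(-L,2)$. The parameters $L\ge1$, $\eps\in(0,1)$ and $\tau\in(0,1)$ will be chosen in this order. Put $M=\tau^{-1/2}$, $\varphi(y)=\max\{-1,\min\{1,y^5\}\}$ and
\[
b(t,x)=\begin{cases}
2M\tanh(Mx),&-L<t<\tau,\\
\eps t^{-1/2}\varphi(x/\sqrt t),&\tau<t<1,\\
0,&1<t<2.
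\end{cases}
\]
Let $\rho$ solve $-D_t\rho=D_x^2\rho-D_x(b\rho)$, where $\rho(2,\cdot)$ is the standard Gaussian density. The measures $\mu_t=\rho(t,\cdot)\,dx$ form an evolution system and satisfy (A2). Since $D_xb\ge0$, the maximum principle gives $0<\rho\le1$. For functions $\psi$ which are bounded together with their derivatives we have
\begin{equation}\label{dual}
\int_{t_1}^{t_2}\!\!\int_\R\G\psi\,d\mu_t\,dt=\int_\R\psi(t_1,\cdot)\,d\mu_{t_1}-\int_\R\psi(t_2,\cdot)\,d\mu_{t_2}.
\end{equation}

\emph{Step 1.} We estimate $D_xb$. Write $y=x/\sqrt t$ and take $\psi=t^{-1/2}e^{-y^2/4}$ on $(\tau,1)$. Then $\G\psi=bD_x\psi$, and \eqref{dual} gives
\begin{equation}\label{flux}
\frac\eps2\int_\tau^1\!\!\int_\R y\varphi(y)e^{-y^2/4}\rho(t,\sqrt t\,y)\,dy\,\frac{dt}t\le1.
\end{equation}
Since $|\varphi'(y)|^{3/2}\le c\,y\varphi(y)e^{-y^2/4}$, the integral of $|D_xb|^{3/2}$ over $(\tau,1)\times\R$ is at most $c\sqrt\eps$.

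For $t\ge\tau$ the function $\rho(t,\cdot)$ does not depend on $\tau$. Hence the inner integral in \eqref{flux} tends to zero along a sequence $t\to0$. As $y\varphi(y)>0$ for $y\neq0$ and $\rho\le1$, we can fix $\tau$ such that
\[
\int_\R\frac{\rho(\tau,\sqrt\tau\,y)}{\cosh y}\,dy\le\sqrt\eps.
\]
On $(-L,\tau)$ the function $\psi=1/\cosh(Mx)$ satisfies $\G\psi=-M^2\psi$, and $|D_xb|^{3/2}\le c\,M^3\psi$. By \eqref{dual}, the integral of $|D_xb|^{3/2}$ over $(-L,\tau)\times\R$ is at most $cM\int\psi\,d\mu_\tau\le c\sqrt\eps$. H\"older's inequality now gives $\|D_xb\|_q\le c(L)\,\eps^{1/3}$.

\emph{Step 2.} For $t\le\tau$ let $u=\min\{1,1+t/L\}\tanh(Mx)$. We continue $u$ to $t>\tau$ as the bounded solution of $\G u=0$. Note that $\G\tanh(Mx)=0$ for $t<\tau$. Thus $|u|\le1$, $\|\G u\|_p\le L^{1/p-1}$, and
\begin{equation}\label{rhs}
\|\G u\|_p+\|D_xb\|_q\|u\|_r\le L^{1/p-1}+c(L)\,\eps^{1/3}.
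\end{equation}
The function $u$ is odd and nondecreasing in $x$. For $x>0$ and $t>\tau$ we therefore have $D_tu-D_x^2u=bD_xu\ge0$, and $u(\tau,x)\ge\tanh x$. Comparison with the heat equation on the half line yields $u(t,1)\ge c_0$ for $1<t<2$, with an absolute constant $c_0\in(0,1)$. So $D_xu(t,\cdot)\ge c_0$ at some point of $(0,1)$. Since $u\le1$, also $D_xu(t,\cdot)\le c_0/2$ at some point of $(0,2/c_0)$. Consequently,
\[
\int_0^{2/c_0}|D_x^2u(t,x)|\,dx\ge c_0/2,\qquad 1<t<2.
\]
For these times $\rho$ is a fixed Gaussian density. Hence $\|D_x^2u\|_p$ has a positive lower bound independent of $L$, $\eps$ and $\tau$. On the other hand, \eqref{rhs} is arbitrarily small if $L$ is large and then $\eps$ is small.

Finally, $u\in\cW$, the functions $u$, $D_xu$ and $b$ are bounded, and $\nu$ is finite. Cutting off and mollifying, we can thus replace $u$ by a function in $\D$ which is still bounded by $1$.
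\end{proof}

\appendix
\section{A variant of the Calder\'on--Zygmund decomposition}

We prove the decomposition used in Proposition~\ref{distr}. It requires only (A1) and (A2).

\begin{prop}\label{obstacle}
Let $h\in L^1\cap L^\infty$ be scalar. Then there is $\tilde h\in L^1$ such that $|\tilde h|\le1$ and
\[
\nu(P\tilde h\neq Ph)\le2\int_{\{|h|>1/2\}}|h|.
\]
\end{prop}

\begin{proof}
Let $\eps>0$ and $\theta_\eps(y)=\max\{-1,\min\{1,y/\eps\}\}$. The function $y\mapsto y/\eps-\theta_\eps(y)$ has Lipschitz constant $1/\eps$. So, for $\lambda=1+1/\eps$, the map
\[
w\mapsto\lambda^{-1}P_\lambda\big(h+w/\eps-\theta_\eps(w)\big)
\]
is a strict contraction on $L^1\cap L^\infty$. Its fixed point $w=w_\eps\in\cC$ solves
\begin{equation}\label{penal}
w-\G w+\theta_\eps(w)=h.
\end{equation}
Let $\theta$ be bounded and nondecreasing with $\theta(0)=0$, and put $j(y)=\int_0^y\theta\ge0$. Convexity and Jensen's inequality give
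\[
\int\theta(w)(P_\mu w-w)\le\int\big(P_\mu j(w)-j(w)\big)\le0.
\]
We multiply by $\mu$ and let $\mu\to\infty$, obtaining $\int\theta(w)\G w\le0$. Equation \eqref{penal} then implies
\[
\int\theta(w)\theta_\eps(w)\le\int\theta(w)h.
\]
The choice $\theta=\operatorname{sign}$ gives $\|\theta_\eps(w_\eps)\|_1\le\|h\|_1$. For the set $A_\eps=\{|w_\eps|>\eps\}$, which has finite measure, the choice $\theta(y)=\operatorname{sign}(y)\1_{\{|y|>\eps\}}$ gives
\[
\nu(A_\eps)\le\int_{A_\eps}|h|\le\frac12\nu(A_\eps)+\int_{\{|h|>1/2\}}|h|.
\]
Along a sequence $\eps\to0$, the functions $\theta_\eps(w_\eps)$ converge weakly in $L^2$ to some $\tilde h\in L^1$ with $|\tilde h|\le1$. The functions $w_\eps=P(h-\theta_\eps(w_\eps))$ are bounded in each space $W^{1,2}_m(S_n)$, so that they converge locally uniformly to $Ph-P\tilde h$. Fatou's lemma yields $\nu(Ph\neq P\tilde h)\le\liminf\nu(A_\eps)$, and the assertion follows.
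\end{proof}

\end{document}
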